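\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\house}[1]{\lVert #1\rVert}

\title[A short proof of weak Kitaoka's conjecture]{A short proof of weak Kitaoka's conjecture\\ and of the weak lifting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kala and Yatsyna proved that, in each degree, only finitely many totally real number fields have a ternary universal lattice, and that a given lattice becomes universal over only finitely many of them. We derive both theorems, in full generality, from one elementary lemma on Gram matrices. No universality criterion sets or finiteness theorems for quadratic lattices are needed. The deepest input is that infinitely many primes are inert in a quadratic extension.
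\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real number field. A totally positive definite quadratic form, or more generally a lattice, over its ring of integers $\ok$ is called universal when its values include the whole set $\ok^+$ of totally positive integers. The first examples were the sum of four squares over $\Q$ and the sum of three squares over $\Q(\sqrt5)$ \cite{Ma}. By a theorem of Siegel \cite{Si}, a sum of squares is universal over no other totally real number field.

These examples suggest two questions. One is the \textit{lifting problem}: how often can a lattice defined over a small field be universal over a larger one? Kala and Yatsyna answered it in fixed degree.

\begin{theorem}[{\cite[Theorem 2]{KY}}]\label{thm:1}
Fix $d,m\in\N$, a totally real number field $F$, and an $\co_F$-lattice $L$. Then $L\otimes\ok$ represents every element of $m\ok^+$ for only finitely many totally real fields $K\supset F$ with $[K:\Q]=d$.
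\end{theorem}

Related results are now known for fields of infinite degree \cite{DKM}, for forms of higher degree \cite{Pr}, and for all forms over $F$ at once \cite{KKL}.

The other question is how often three variables suffice. Kitaoka conjectured that this happens over only finitely many fields. For \textit{classical forms}, Kala, Kominers, Oller, and Yatsyna \cite{KKOY} have recently shown that the only such fields are the three real quadratic ones found in \cite{CKR}. For arbitrary lattices, which need not be classical or free, finiteness in each degree is known as weak Kitaoka's conjecture.

\begin{theorem}[{\cite[Theorem 3]{KY}}]\label{thm:2}
Fix $d\in\N$. Only finitely many totally real fields $K$ with $[K:\Q]=d$ admit a universal $\ok$-lattice of rank $3$.
\end{theorem}

The purpose of this note is to simplify the proofs of these two main results of \cite{KY}. The only earlier proof of Theorem \ref{thm:2} that we know of is the original one. (The classical case is also treated in an unpublished manuscript of B.~M.~Kim, cited in \cite{KY}, which we have not seen.) That proof finds a universal lattice over a subfield inside the given lattice, bounds the exponent of the resulting sublattice, and then invokes Theorem \ref{thm:1}. For this it needs the existence of finite universality criterion sets \cite{CO}, the finiteness of the number of ternary universal lattices over a given field \cite{Ea}, and the finiteness of the number of integral lattices of given volume \cite[103:4]{OM}. These are combined in a simultaneous induction on three families of fields.

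We use none of these three results and construct no universal lattice over a subfield. Given a proper subfield $F\subset K$, we look at just four vectors. Three of them represent rational integers $1,a,c$ that depend only on $F$, and the fourth represents a translate of the smallest integer of $K$ outside $F$. If this integer is large, then the four vectors are linearly independent.

Several ingredients have appeared before. Taking a smallest integer outside a subfield goes back to Siegel \cite{Si}. We choose and translate this integer as in the proof of Theorem \ref{thm:1} in \cite{KY}, and climbing a tower of subfields is also an idea from that paper. The Cauchy--Schwarz inequality is used to force a Gram matrix into a subfield in \cite{Ka} (see also \cite{Do}), and the choice of $1,a,c$ is an instance of escalation \cite{Bh}. Closest to our argument is the work on real quadratic fields by Kim, Kim, and Park \cite{KKP} and by Kala, Kr\'asensk\'y, Park, Yatsyna, and \.Zmija \cite{KK+}. In particular, \cite{KK+} uses three rational integers and one irrational integer in this way when $F=\Q$ and $d=2$.

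What makes the general case short is that we measure a vector by its inner products with a few short vectors, whereas \cite{KY} measures it by its coordinates. Twice an inner product is always integral, whatever the index of the sublattice spanned by the short vectors. The resulting Lemma \ref{lem:key} therefore applies to a lattice about which almost nothing is known. For Theorem \ref{thm:1}, whose original proof is already short, this removes the eigenvalue estimate and the choice of a pseudo-basis. For Theorem \ref{thm:2}, it removes the need for all the results listed above.

Section \ref{sec:prel} contains the notation and Lemma \ref{lem:key}. Theorem \ref{thm:1} is proved with an explicit bound in Section \ref{sec:lift} as Theorem \ref{th:lifting}. Theorem \ref{thm:2} is proved in Section \ref{sec:kit} as Theorem \ref{th:kitaoka}, and is followed by its analogue for quaternary lattices in odd degree (Corollary \ref{cor:odd}).

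\section{Preliminaries}\label{sec:prel}

All number fields are subfields of $\mathbb C$. The \textit{house} $\house{\alpha}$ of an algebraic number $\alpha$ is the largest absolute value of its conjugates. It does not depend on the ambient field, and it is at least $1$ for a non-zero algebraic integer. We use two standard facts.

\begin{itemize}
\item[(N)] \textit{There are finitely many algebraic integers of bounded degree and bounded house.} Indeed, the coefficients of their minimal polynomials are bounded.
\item[(I)] \textit{If $\delta$ is a non-square in a number field $F$, then infinitely many primes of $F$ are inert in $F(\sqrt\delta)$.} This is the Global Square Theorem \cite[65:15]{OM} (an element that is a square in almost all completions is a square), together with the fact that only finitely many primes ramify.
\end{itemize}

Let $K$ be a totally real number field, and let $V\neq0$ be a finite-dimensional $K$-vector space with a symmetric bilinear form $B$. Put $Q(v)=B(v,v)$. An \textit{$\ok$-lattice} is a finitely generated $\ok$-submodule $L\subset V$ with $KL=V$, and its \textit{rank} is $\dim V$. It \textit{represents} the elements of $Q(L)$, and it is \textit{universal} if $\ok^+\subset Q(L)$.

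\medskip

\noindent\textbf{Convention.} As in \cite{KY}, all lattices are totally positive definite and integer-valued, i.e., $Q(v)\in\ok^+$ for $0\ne v\in L$. We do not assume that $L$ is free, or that it is \textit{classical} (i.e., that $B(L,L)\subset\ok$).

\medskip

If $F\subset K$ and $L$ is an $\co_F$-lattice, then $L\otimes\ok$, with $B$ extended bilinearly, is an $\ok$-lattice in this sense.

For $v,w\in L$ we have $2B(v,w)=Q(v+w)-Q(v)-Q(w)$. This and the Cauchy--Schwarz inequality in each real embedding of $K$ give
\begin{equation}\label{eq:CS}
2B(v,w)\in\ok,\qquad \house{2B(v,w)}^2\le 4\,\house{Q(v)}\,\house{Q(w)}.
\end{equation}

By definiteness, vectors $v_1,\dots,v_r\in V$ are linearly independent if and only if their \textit{Gram matrix} $G=(B(v_i,v_j))$ is invertible. In that case, the coefficients of a vector $w=\sum x_jv_j$ form the unique solution of the system $Gx=(B(w,v_j))_j$. Hence:

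\begin{itemize}
\item[(G)] \textit{If $v_1,\dots,v_r$ are linearly independent, $w=\sum x_jv_j$, and a subfield $E\subset K$ contains all $B(v_i,v_j)$ and all $B(w,v_j)$, then $x_1,\dots,x_r\in E$. In particular, $Q(w)=x^tGx\in E$.}
\end{itemize}

Both theorems rest on the next lemma.

\begin{lemma}\label{lem:key}
Let $K$ be a totally real number field, $m\in\N$, and $L$ an $\ok$-lattice of rank $r$ that represents every element of $m\ok^+$. Suppose that $v_1,\dots,v_r\in L$ are linearly independent and that $\house{Q(v_j)}\le T$ for all $j$. Then for every subfield $E\subsetneq K$ there is $\alpha\in\ok\setminus E$ with $\house\alpha\le12mT$.
\end{lemma}

\begin{proof}
By (N), we can choose $\alpha\in\ok\setminus E$ with the least house $Y\geq 1$. Suppose that $Y>12mT$. The conjugates of $\gamma=\alpha+\lfloor Y\rfloor+1$ lie in the interval $(0,3Y]$, so there is $v_0\in L$ with $Q(v_0)=m\gamma$.

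Let $0\le i\le r$ and $1\le j\le r$. Then $\house{Q(v_i)}\le3mY$ and $\house{Q(v_j)}\le T$, so \eqref{eq:CS} gives
\[
\house{2B(v_i,v_j)}^2\le 12mTY<Y^2.
\]
By the minimality of $Y$, all these integers $2B(v_i,v_j)$ lie in $E$. As $L$ has rank $r$, the vector $v_0$ is a $K$-linear combination of $v_1,\dots,v_r$. Now (G) yields $m\gamma=Q(v_0)\in E$. Thus $\alpha\in E$, a contradiction.
\end{proof}

\section{Weak Lifting Problem}\label{sec:lift}

When the lattice comes from a fixed field, the vectors required by Lemma \ref{lem:key} can be chosen once and for all.

\begin{theorem}\label{th:lifting}
Let $F$ be a totally real number field, $L$ an $\co_F$-lattice, and $m\in\N$. Choose a basis $v_1,\dots,v_r\in L$ of the space $FL$ and put $T=\max_j\house{Q(v_j)}$. If $K\supset F$ is a totally real number field such that $L\otimes\ok$ represents every element of $m\ok^+$, then $K$ is generated over $\Q$ by algebraic integers of house at most $12mT$. In particular, there are finitely many such fields of each degree $d$.
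\end{theorem}

\begin{proof}
The lattice $L\otimes\ok$ has rank $r$, and $v_1,\dots,v_r$ remain linearly independent over $K$. By Lemma \ref{lem:key}, no proper subfield of $K$ contains all the elements of $\ok$ of house at most $12mT$, so they generate $K$. If $[K:\Q]=d$, then by (N) they belong to a finite set that depends only on $d$, $m$, and $T$.
\end{proof}

\section{Weak Kitaoka's conjecture}\label{sec:kit}

To apply Lemma \ref{lem:key} to an unknown ternary lattice, we need three short independent vectors in it.

\begin{lemma}\label{lem:three}
For every totally real number field $F$ there are $a,c\in\N$ with the following property. If $K\supset F$ is a totally real number field, and vectors $v_1,v_2,v_3$ of an $\ok$-lattice satisfy
\[
Q(v_1)=1,\quad Q(v_2)=a,\quad Q(v_3)=c,\quad\text{and}\quad B(v_i,v_j)\in F\ \text{ for all }i,j,
\]
then they are linearly independent over $K$.
\end{lemma}

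\begin{proof}
Let $a\in\N$ be a non-square in $F$, e.g., a prime that is unramified in $F$. By (N), there are finitely many $b\in\co_F$ with $\house b^2\le4a$. For each of them, $\delta_b=b^2-4a$ is non-zero, hence negative, and so it is not a square in $F\subset\R$. By (I), we can choose a prime $\fp_b$ of $F$ that is inert in $F(\sqrt{\delta_b})$ and unramified over $\Q$. Let $c$ be the product of the distinct rational primes lying below the primes $\fp_b$. Then $c$ has valuation $1$ at each $\fp_b$. Since norms have even valuation at an inert prime, $c$ is not a norm from any of the extensions $F(\sqrt{\delta_b})/F$.

Now take $v_1,v_2,v_3$ as in the statement. By \eqref{eq:CS}, $b=2B(v_1,v_2)$ is one of the elements considered above. The Gram matrix of $v_1,v_2$ has determinant $-\delta_b/4\ne0$, so these two vectors are independent. If $v_3=xv_1+yv_2$ with $x,y\in K$, then $x,y\in F$ by (G), and
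\[
c=x^2+bxy+ay^2=\mathrm N_{F(\sqrt{\delta_b})/F}\Bigl(x+y\,\frac{b+\sqrt{\delta_b}}2\Bigr),
\]
contrary to the choice of $c$.
\end{proof}

For each $F$ we fix such a pair $a,c$ and put $T_F=\max(a,c)$.

\begin{theorem}\label{th:kitaoka}
Let $K$ be a totally real number field that admits a universal $\ok$-lattice of rank $3$. Then for every subfield $F\subsetneq K$ there is $\alpha\in\ok\setminus F$ with $\house\alpha\le12T_F$. Consequently, there are finitely many such fields $K$ of each degree $d$.
\end{theorem}

\begin{proof}
In the universal lattice, choose vectors $v_1,v_2,v_3$ representing the numbers $1,a,c$ attached to $F$. If some $2B(v_i,v_j)$ lies outside $F$, we take it as $\alpha$, since by \eqref{eq:CS} it is an integer of house at most $2T_F$. Otherwise the three vectors are independent by Lemma \ref{lem:three}, and Lemma \ref{lem:key} with $m=1$ provides $\alpha$.

Now let $[K:\Q]=d$. Starting from $\Q$ and repeatedly adjoining such an element, we get a tower
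\[
\Q=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_n=K,\qquad F_{i+1}=F_i(\alpha_i),\qquad\house{\alpha_i}\le12T_{F_i},
\]
where $n\le\log_2d$ and each $\alpha_i$ is an algebraic integer of degree at most $d$. By (N), each $F_i$ leaves finitely many possibilities for $F_{i+1}$. Hence there are finitely many such towers.
\end{proof}

Note that $T_F$ does not depend on $d$ and can be computed from $F$, so the proof gives a computable finite list of candidate fields in each degree. For example, for $F=\Q$ and $a=2$ we have $\delta_b\in\{-8,-7,-4\}$, and we can take $c=15$.

In odd degree there are no ternary universal lattices \cite[Lemma 3]{EK}. The local obstruction behind this fact supplies a fourth short vector, and so we also recover the final corollary of \cite{KY}.

\begin{cor}\label{cor:odd}
Fix an odd $d\in\N$. Only finitely many totally real fields $K$ with $[K:\Q]=d$ admit a universal $\ok$-lattice of rank $4$.
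\end{cor}

\begin{proof}
Let $F$ be a totally real field of odd degree. By \eqref{eq:CS} and (N), the triples in Lemma \ref{lem:three} have finitely many possible Gram matrices $G$, all of them totally positive definite. By Hilbert reciprocity \cite[71:18]{OM}, a non-degenerate ternary form over $F$ is anisotropic at an even number of places. As $F$ has an odd number of real places, $G$ is anisotropic at some prime $\fp$, lying above a rational prime $p$. Then $G$ does not represent $-\det G$ over $F_\fp$, for the orthogonal complement of a representing vector would be a hyperbolic plane. For large $k$, the element $\gamma_G=p^k-4\det G$ lies in $\co_F^+$ and in the square class of $-\det G$ in $F_\fp$. Hence $G$ does not represent $\gamma_G$ over $F$. Fix one such $\gamma_G$ for each $G$, and let $T'_F$ be the maximum of $T_F$ and all the $\house{\gamma_G}$.

Now let $K$ be as in the statement and let $F\subsetneq K$, so that $F$ has odd degree. In the universal lattice, choose $v_1,v_2,v_3$ representing $1,a,c$. If their Gram matrix $G$ has entries in $F$, choose also $v_4$ representing $\gamma_G$. Either some $2B(v_i,v_j)$ lies outside $F$, or $v_1,\dots,v_4$ are independent by Lemma \ref{lem:three} and (G). By \eqref{eq:CS} in the first case and by Lemma \ref{lem:key} in the second, there is $\alpha\in\ok\setminus F$ with $\house\alpha\le12T'_F$. The second paragraph of the proof of Theorem \ref{th:kitaoka} now applies with $T'_F$ in place of $T_F$.
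\end{proof}

\end{document}
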